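\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\hl}{\operatorname{hl}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Countable horofunction boundaries]{Groups with a countable
horofunction boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if one Cayley graph of a group $G$ has only countably many
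horofunctions, then $G$ is virtually nilpotent modulo a finitely generated
normal subgroup with no virtual homomorphism onto $\Z$. Hence a left
orderable group with such a Cayley graph is virtually nilpotent, and a
finitely generated group is virtually abelian if and only if all Cayley
graphs of its finitely generated subgroups have countable horofunction
boundary. No assumption on growth is made.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Statement of results}

\begin{definition}
Let $G$ be a group with a finite symmetric generating set $S$, word norm
$|\cdot|$, and metric $d(x,y)=|x^{-1}y|$. For $x\in G$ put
$$
h_x(y)=d(x,y)-d(x,e),
$$
and let $X=X(G,S)$ be the closure of $\{h_x\}_{x\in G}$ under pointwise
convergence. The {\bf horofunction boundary} of the Cayley graph is
$\partial(G,S)=X\setminus\{h_x\}_{x\in G}$.

A group is {\bf virtually indicable} if it has a finite index subgroup
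which maps onto $\Z$.
\end{definition}

The boundary is finite exactly for virtually cyclic groups \cite{TY,BRY}.
It is countable for every Cayley graph of $\Z^n$ \cite{Develin}, but the
discrete Heisenberg group already has Cayley graphs with uncountable
boundary \cite{BT}. This leads to a problem in the spirit of Gromov's
theorem \cite{Gromov}: {\em must a group with a countable horofunction
boundary be virtually nilpotent?}

Karlsson \cite{Karlsson} observed that an infinite group with a countable
boundary is virtually indicable, and it is not hard to exclude exponential
growth. The difficulty lies with groups of intermediate growth. Gromov's
induction, which repeatedly passes to the kernel of a homomorphism onto
$\Z$, meets two obstacles here. There is no degree of growth to make it
terminate, and the kernel is not known to inherit the hypothesis. Our main
result removes the first obstacle.

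\begin{theorem}
\label{thmmain}
Suppose that some Cayley graph of the finitely generated group $G$ has
countable horofunction boundary. Then $G$ has subexponential growth, and
there is a finitely generated normal subgroup $K\subset G$ such that $G/K$
is virtually nilpotent and $K$ is not virtually indicable.
\end{theorem}

In particular, the virtually nilpotent quotients of $G$ have bounded degree
of growth. Bartholdi, Tointon and Yadin \cite[Theorem 3.6]{BTY} reach this
conclusion from a quantitative bound on growth. It does not follow from
subexponential growth alone, as the left orderable group of intermediate
growth in \cite{GM} shows.

Theorem \ref{thmmain} solves the problem in the following cases.

\begin{corollary}
\label{cororderable}
Let $G$ be a finitely generated group which is left orderable, or
residually torsion-free solvable. If some Cayley graph of $G$ has countable
horofunction boundary, then $G$ is virtually nilpotent.
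\end{corollary}

\begin{corollary}
\label{corhereditary}
Let $G$ be a finitely generated group.
\begin{enumerate}
\item If every finitely generated normal subgroup of $G$ has some Cayley
graph with countable horofunction boundary, then $G$ is virtually
nilpotent.
\item $G$ is virtually abelian if and only if every Cayley graph of every
finitely generated subgroup of $G$ has countable horofunction boundary.
\end{enumerate}
\end{corollary}

\begin{corollary}
\label{corouter}
Suppose that every Cayley graph of $G$ has countable horofunction boundary,
and let $K$ be as in Theorem \ref{thmmain}. If the homomorphism
$G\to\Out(K)$ has finite image, then $G$ is virtually nilpotent.
\end{corollary}

\begin{remark}
We do not solve the problem for all groups, because we cannot show that $K$
is always finite. If every Cayley graph of $G$ has countable boundary, the
case left open is that of an infinite group $K$, not virtually indicable,
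on which $G/K$ induces an infinite group of outer automorphisms.
\end{remark}

\subsection{Sketch of the proofs}
The Cantor--Bendixson rank on $X$ takes the place of the degree of growth.
Suppose $G$ has virtually nilpotent quotients of unbounded Hirsch length,
and call a subgroup large if its images in these quotients also have
unbounded Hirsch length. Choose a horofunction $h$ of least rank which is
fixed by a large finitely generated subgroup $L$.

A distance function close to $h$ resembles $h$ on a big region of $L$, but
not on all of $L$. By taking limits along the frontier of this region, we
find in Section \ref{secwalls} a horofunction of smaller rank which is fixed
by a codimension one subgroup $H\subset L$. The subgroup $H$ turns out to be
large, while by the choice of $h$ none of its finitely generated subgroups
is large.

If the quotients are virtually abelian, we use an increasing sequence of
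finitely generated subgroups of $H$, up to finite index. On each of them we
minimize horofunctions after subtracting a homomorphism with irrational
coefficients. This produces an infinite decreasing sequence of ordinals.
If the quotients are the nilpotent quotients of one finite index subgroup,
the contradiction is purely algebraic. These two cases suffice; see Section
\ref{secmain}. The corollaries are deduced in Sections \ref{seccor} and
\ref{secouter}.

\section{Preliminaries}

\subsection{The action on horofunctions}
The space $X$ is compact and metrizable. Its elements are integer valued
$1$-Lipschitz functions vanishing at $e$. The group $G$ acts on $X$ on the
right, by homeomorphisms:
$$
h^y(z)=h(yz)-h(y),\qquad (h_x)^y=h_{y^{-1}x}.
$$
We write $G_h$ for the stabilizer of $h$. The restriction of $h$ to $G_h$
is a homomorphism to $\Z$.

A limit of functions $h_{x_n}$ with $|x_n|\to\infty$ takes the value $-r$
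somewhere on the sphere of radius $r$, for every $r$. Hence the points $h_x$
are isolated in $X$, and every $h\in\partial(G,S)$ is unbounded below.

\subsection{Rank}
Each point $p$ of a countable compact metrizable space has a
Cantor--Bendixson rank $\rk(p)$. This is an ordinal, it is preserved by
homeomorphisms of the space, and it satisfies:
\begin{itemize}
\item[(R1)] Every point $p$ has an open and closed neighborhood in which all
other points have rank less than $\rk(p)$.
\end{itemize}
We will use three consequences of (R1).
\begin{itemize}
\item[(R2)] A limit of pairwise distinct points of rank $\alpha$ has rank
greater than $\alpha$.
\item[(R3)] On a nonempty compact subset the rank attains a maximum, and it
does so at only finitely many points.
\item[(R4)] If a group acts by homeomorphisms, then every nonempty closed
invariant subset contains a finite orbit.
\end{itemize}

\begin{lemma}[\cite{Karlsson}]
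\label{lemindicable}
If $G$ is infinite and $\partial(G,S)$ is countable, then $G$ is virtually
indicable.
\end{lemma}
\begin{proof}
By (R4), some $h\in\partial(G,S)$ has a stabilizer of finite index. As $h$
is Lipschitz and unbounded, its restriction to $G_h$ is a nonzero
homomorphism.
\end{proof}

\subsection{Growth}
The next lemma is an application of Patterson's construction of conformal
measures \cite{Patterson}.

\begin{lemma}
\label{lemsubexp}
If $\partial(G,S)$ is countable, then $G$ has subexponential growth.
\end{lemma}
\begin{proof}
Suppose the exponential growth rate $\omega$ is positive. The cardinalities
of spheres are submultiplicative, so the sphere of radius $n$ has at least
$e^{\omega n}$ elements. Thus $P(s)=\sum_{x\in G}e^{-s|x|}$ is finite for
$s>\omega$, and tends to infinity as $s\downarrow\omega$.

Let $\nu_s$ be the probability measure on $X$ giving mass $e^{-s|x|}/P(s)$
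to $h_x$, and let $\nu$ be a weak limit of the $\nu_s$ along a sequence
$s\downarrow\omega$. Since the points $h_x$ are isolated, $\nu$ is carried
by $\partial(G,S)$.

We have $|g^{-1}x|=|x|+h_x(g)$. Therefore, for each open and closed set
$U\subset X$,
$$
\nu_s(U^g)=\int_U e^{-s\,h(g)}\,d\nu_s(h).
$$
Passing to the limit and then shrinking $U$ to a point gives
$$
\nu(\{h^g\})=e^{-\omega h(g)}\,\nu(\{h\}).
$$
By countability, $\nu$ has an atom $h\in\partial(G,S)$. Since $h$ is
unbounded below, the right hand side exceeds $1$ for some $g$, a
contradiction.
\end{proof}

We will apply the following two theorems to finitely generated subgroups and
quotients of $G$. Let $L$ be a finitely generated group of subexponential
growth.
\begin{itemize}
\item If $M\subset L$ is normal and $L/M$ is virtually solvable, then $M$ is
finitely generated (Rosset \cite{Rosset}).
\item If $L$ is virtually solvable, then it is virtually nilpotent (Milnor
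and Wolf \cite{Milnor,Wolf}).
\end{itemize}
The Hirsch length of a virtually polycyclic group $Q$ is denoted $\hl(Q)$.

\section{Codimension one subgroups from horofunctions}
\label{secwalls}

\begin{definition}
A subgroup $H$ of a finitely generated group $L$ has {\bf codimension one}
if there is a subset $A$ of the coset space $H\backslash L$ such that $A$
and its complement are infinite, and $A\,\triangle\,Ag$ is finite for every
$g\in L$.
\end{definition}

\begin{proposition}
\label{propwall}
Assume that $X$ is countable. Let $h\in X$, and let $L\subset G_h$ be an
infinite finitely generated subgroup. Then there are $h'\in X$ and a
subgroup $H\subset L\cap G_{h'}$ such that $\rk(h')<\rk(h)$, and $H$ has
either finite index or codimension one in $L$.
\end{proposition}
\begin{proof}
Let $U$ be a neighborhood of $h$ as in (R1). The space
$$
\tilde X=X\times(\Z\cup\{\pm\infty\})
$$
is countable, compact and metrizable. Since $h|_L$ is a homomorphism, the
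formula
$$
(f,n)^y=\bigl(f^y,\;n+f(y)-h(y)\bigr)
$$
defines an action of $L$ on $\tilde X$ by homeomorphisms. It fixes
$o=(h,0)$, and $\tilde U=U\times\{0\}$ is an open and closed neighborhood
of $o$.

If $\tilde U$ contains a point $(h',0)\neq o$ with finite orbit, we may take
$H$ to be its stabilizer. So we assume that every finite orbit other than
$\{o\}$ is disjoint from $\tilde U$.

For the rest of the proof, distances and paths refer to a fixed Cayley graph
of $L$. Given $\xi\in\tilde X$ and an integer $j\geq0$, call $y\in L$
{\em $j$-full} if $\xi^z\in\tilde U$ for all $z$ within distance $j$ of $y$,
and {\em $j$-empty} if $\xi^z\notin\tilde U$ for all such $z$.

The set of $\xi$ for which $e$ is $j$-full or $j$-empty is open and contains
every finite orbit. By (R4) it meets every orbit. By compactness there is an
$R_j$ such that, for every $\xi$, each element of $L$ lies within $R_j$ of a
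$j$-full or a $j$-empty point. Call $y$ {\em $j$-mixed} if it lies within
$R_j+1$ of points of both kinds. Then
\begin{equation}
\label{eqnpath}
\parbox{0.8\textwidth}{every path from a $j$-full point to a $j$-empty point
contains a $j$-mixed point.}
\end{equation}
Indeed, the last vertex of the path which is within $R_j$ of a $j$-full
point is $j$-mixed.

\medskip
{\em Step 1: a configuration which is mixed at all scales.}
Put $C_j=\sum_{i=1}^j(R_i+1)$. Let $Z_j$ be the set of $\xi\in\tilde X$ such
that for each $i\leq j$ there is an $i$-mixed point within $C_i$ of $e$. The
sets $Z_j$ are closed and decreasing.

If $y$ is $(i+1)$-mixed, we can join an $(i+1)$-full point to an
$(i+1)$-empty point by two geodesics meeting at $y$. By (\ref{eqnpath})
there is an $i$-mixed point within $R_{i+1}+1$ of $y$. Iterating, we find:
\begin{equation}
\label{eqnnested}
\parbox{0.8\textwidth}{if $y$ is $j$-mixed for $\xi$, then $\xi^{y_0}\in Z_j$
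for some $y_0$ within $C_j$ of $y$.}
\end{equation}

Each $Z_j$ is nonempty. To see this, choose $x\in G$ with $h_x$ so close to
$h$ that $e$ is $j$-full for $\xi=(h_x,0)$. The second coordinate of $\xi^y$
is $h_x(y)-h(y)$, a Lipschitz function of $y\in L$. It is unbounded, because
$h_x$ is proper and the homomorphism $h|_L$ is nonpositive on an infinite
set. Hence $\xi$ has a $j$-empty point, and we may apply (\ref{eqnpath}) and
(\ref{eqnnested}).

So $Z=\bigcap_jZ_j$ is compact and nonempty. From now on let $\xi=(h',n)$ be
a point of $Z$ whose rank in $\tilde X$ is maximal, and let $H$ be its
stabilizer in $L$. Then $H\subset G_{h'}$.

\medskip
{\em Step 2: $\rk(h')<\rk(h)$.}
Since $\xi$ has both full and empty points, it is not fixed by $L$, and so
$h'\neq h$. Since it has a full point, $(h')^y\in U$ for some $y\in L$. As
$L$ fixes $h$, we have $(h')^y\neq h$. Therefore
$\rk(h')=\rk((h')^y)<\rk(h)$.

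\medskip
{\em Step 3: $H$ has codimension one.}
There is a $j$ such that $Z_j$ contains only finitely many points of the
orbit of $\xi$. Otherwise we could choose pairwise distinct points of this
orbit, one in each $Z_j$. By (R2) they would accumulate at a point of $Z$
of rank greater than $\rk(\xi)$.

Fix such a $j$. By (\ref{eqnnested}), the $j$-mixed points of $\xi$ lie in
finitely many cosets $Hy$. Let $A\subset L$ be the set of points within
$R_j$ of a $j$-full point. Then $HA=A$, and a point of $A$ which is adjacent
to $L\setminus A$ is $j$-mixed. It follows that $A\,\triangle\,Ag$ is a
finite union of cosets $Hy$, first when $g$ is a generator, and hence for
all $g\in L$.

For every $i$, the configuration $\xi$ has an $i$-full point and an
$i$-empty point. So $A$ and $L\setminus A$ both contain arbitrarily large
balls. The distance to $L\setminus A$ is therefore unbounded on $A$, while
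it is constant on each coset $Hy$. Hence $A$ consists of infinitely many
cosets, and in the same way so does its complement.
\end{proof}

The next lemma is a relative form of a classical argument from the theory of
ends.

\begin{lemma}
\label{lemnormal}
Suppose $H$ has codimension one in $L$, and $M\subset L$ is a finitely
generated normal subgroup. Then $[L:HM]<\infty$ or $[M:H\cap M]<\infty$.
\end{lemma}
\begin{proof}
The orbits of $M$ on $Y=H\backslash L$ are permuted transitively by $L$.
There are $[L:HM]$ of them, each with $[M:H\cap M]$ elements. Suppose both
numbers are infinite, and let $A\subset Y$ be as in the definition.

Since $M$ is finitely generated, only finitely many $M$-orbits meet both $A$
and $Y\setminus A$. If some orbit $O$ met both in infinite sets, then so
would every orbit $Og$, because $A\,\triangle\,Ag$ is finite. This is
impossible. We may therefore change $A$ by a finite set to obtain a union
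$A'$ of $M$-orbits.

For $g\in L$, the set $A'\,\triangle\,A'g$ is finite and is a union of
infinite orbits, so it is empty. Thus $A'$ is $\emptyset$ or $Y$,
contradicting the choice of $A$.
\end{proof}

\section{The proof of Theorem \ref{thmmain}}
\label{secmain}

Throughout this section $X=X(G,S)$ is countable. By Lemma \ref{lemsubexp},
$G$ has subexponential growth.

\subsection{Finding a large subgroup which is locally small}
Let $\NN$ be a nonempty family of normal subgroups of $G$ with virtually
nilpotent quotients. For a subgroup $L\subset G$, put
$$
\delta(L)=\sup_{N\in\NN}\;\hl(LN/N).
$$
This quantity is unchanged on passing to a finite index subgroup of $L$.

\begin{lemma}
\label{lemlarge}
If $\delta(G)=\infty$, then there are subgroups $H\subset L\subset G$, with
$L$ finitely generated, such that:
\begin{enumerate}
\item $\delta(B)<\infty$ for every finitely generated subgroup $B\subset H$.
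\item $[L:HM]<\infty$ for every normal subgroup $M\subset L$ with $L/M$
virtually nilpotent.
\item $\delta(H)=\delta(L)=\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the points $h\in X$ for which $G_h$ contains a finitely generated
subgroup $L$ with $\delta(L)=\infty$. By (R4) there is at least one. Choose
such an $h$ of least rank, together with $L$, and let $h'$ and $H$ be given
by Proposition \ref{propwall}. Since $H\subset G_{h'}$ and
$\rk(h')<\rk(h)$, assertion (1) holds. In particular $H$ does not have
finite index in $L$, so it has codimension one.

Let $M$ be as in (2). It is finitely generated by Rosset's theorem. The
inequality
$$
\hl(LN/N)\leq\hl(MN/N)+\hl(L/M)
$$
shows that $\delta(M)=\infty$. By (1), $H\cap M$ cannot have finite index in
$M$. Lemma \ref{lemnormal} now gives (2).

Taking $M=L\cap N$ in (2), we get $\hl(HN/N)=\hl(LN/N)$ for all $N\in\NN$.
This proves (3).
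\end{proof}

\subsection{Bounding the virtually abelian quotients}

\begin{proposition}
\label{propabelian}
The first Betti numbers of the finite index subgroups of $G$ are bounded.
\end{proposition}
\begin{proof}
Let $\NN$ consist of all normal subgroups with virtually abelian quotient.
If the Betti numbers are unbounded, then they are unbounded on normal
subgroups of finite index, so $\delta(G)=\infty$. Let $H$ be given by Lemma
\ref{lemlarge}.

We construct by induction finite index subgroups $G_k\subset G$, finitely
generated subgroups $B_k\subset H\cap G_k$, and homomorphisms
$$
\Phi_k=\sum_{i=1}^k\eps_i\psi_i:G_k\to\R,
$$
where each $\psi_i$ is integer valued. We start with $G_0=G$, $B_0=\{e\}$
and $\Phi_0=0$.

Given $G_k$, $B_k$ and $\Phi_k$, we have $\delta(B_k)<\delta(H)$. So $G$ has
a virtually abelian quotient in which the image of $H$ has greater Hirsch
length than the image of $B_k$. Let $G_{k+1}$ be the intersection of $G_k$
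with the preimage of a free abelian subgroup of finite index in this
quotient, and put $B_k'=B_k\cap G_{k+1}$. There are a homomorphism
$\psi_{k+1}:G_{k+1}\to\Z$ and an element $a_{k+1}\in H\cap G_{k+1}$ with
$$
\psi_{k+1}(B_k')=0,\qquad \psi_{k+1}(a_{k+1})\neq0.
$$
Put $B_{k+1}=\langle B_k',a_{k+1}\rangle$. Finite index subgroups are
undistorted, so we can choose $\eps_{k+1}>0$ such that
$1,\eps_1,\ldots,\eps_{k+1}$ are linearly independent over $\Q$, and
$$
|\eps_{k+1}\psi_{k+1}(y)|\leq2^{-k-1}|y|\qquad(y\in G_{k+1}).
$$
This completes the construction. Note that $|\Phi_k(y)|\leq|y|$ on $G_k$,
and that $\Phi_{k+1}=\Phi_k$ on $B_k'$.

Now set
$$
W_k=\{f\in X\;:\;f(y)\geq\Phi_k(y)\text{ for all }y\in B_k\}.
$$
This set is compact, and it contains $h_e=|\cdot|$. By (R3) the rank attains
a maximum $\alpha_k$ on $W_k$. We will show that $\alpha_k>\alpha_{k+1}$ for
every $k$, which is impossible for a sequence of ordinals.

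Take $f\in W_{k+1}$ of rank $\alpha_{k+1}$, and write $a=a_{k+1}$. For
$n\geq1$ define $u_n:B_k\to\R$ by
$$
u_n(z)=f(a^nz)-\Phi_k(z).
$$
If $z\in B_k'$, then $a^nz\in B_{k+1}$, and so $u_n(z)\geq n\Phi_{k+1}(a)$.
Moreover $|u_n(zr)-u_n(z)|\leq2|r|$ for $z,r\in B_k$, and $B_k'$ has finite
index in $B_k$. Hence $u_n$ is bounded below on all of $B_k$.

Choose $z_n\in B_k$ with $u_n(z_n)\leq\inf u_n+\frac1n$, and put
$f_n=f^{a^nz_n}$. For every $z\in B_k$,
$$
f_n(z)-\Phi_k(z)=u_n(z_nz)-u_n(z_n)\geq-\frac1n .
$$
Thus every subsequential limit of $(f_n)$ lies in $W_k$.

Restrict $n$ to an infinite set on which the coset $B_k'z_n$ is constant.
We claim that the $f_n$ are then pairwise distinct. If $f_n=f_m$, then
$$
g=a^nz_nz_m^{-1}a^{-m}
$$
fixes $f$, and it belongs to $B_{k+1}$ because $z_nz_m^{-1}\in B_k'$. We
have $f(g^{-1})=-f(g)$, and $f\geq\Phi_{k+1}$ at both $g$ and $g^{-1}$.
Therefore
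$$
\Phi_{k+1}(g)=f(g)\in\Z .
$$
By linear independence, $\psi_{k+1}(g)=0$. But
$\psi_{k+1}(g)=(n-m)\psi_{k+1}(a)$, so $n=m$.

All the $f_n$ have rank $\alpha_{k+1}$. By (R2) they accumulate at a point
of $W_k$ of greater rank, and so $\alpha_k>\alpha_{k+1}$.
\end{proof}

\subsection{Bounding the nilpotent quotients}
By Proposition \ref{propabelian}, there is a finite index subgroup
$\Gamma\subset G$ whose first Betti number $b_1(\Gamma)$ is maximal. The
Betti number does not decrease on passing to a finite index subgroup, so we
may take $\Gamma$ to be normal. Let $\gamma_c(\Gamma)$ be the terms of its
lower central series.

\begin{lemma}
\label{lemnilpotent}
$\sup_c\hl(\Gamma/\gamma_c(\Gamma))<\infty$.
\end{lemma}
\begin{proof}
Suppose not, and apply Lemma \ref{lemlarge} with
$\NN=\{\gamma_c(\Gamma)\}_{c\geq1}$. Put $L_0=L\cap\Gamma$ and
$M=[L_0,L_0]$. Then $M$ is normal in $L$, and $L/M$ is virtually abelian. By
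part (2) of the lemma, $(H\cap L_0)M$ has finite index in $L_0$. Hence there
is a finitely generated subgroup $B\subset H\cap L_0$ whose image in $L_0/M$
has finite index.

A subgroup of a finitely generated nilpotent group has finite index as soon
as its image in the abelianization does. So $B$ has finite index image in
every nilpotent quotient of $L_0$. This gives $\delta(B)=\delta(L_0)=\infty$,
contradicting part (1) of the lemma.
\end{proof}

\subsection{The subgroup $K$}
Choose $c$ so that $\hl(\Gamma/\gamma_c(\Gamma))$ is maximal, and let
$K=\gamma_c(\Gamma)$. Then $K$ is normal in $G$, the quotient $G/K$ is
virtually nilpotent, and $K$ is finitely generated by Rosset's theorem.

Suppose that $K$ is virtually indicable. Being finitely generated, it then
has a characteristic finite index subgroup $K_1$ with infinite
abelianization. The group $Q=\Gamma/[K_1,K_1]$ is virtually polycyclic, and
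\begin{equation}
\label{eqnbigger}
\hl(Q)>\hl(\Gamma/K).
\end{equation}
By the theorem of Milnor and Wolf, $Q$ has a torsion-free nilpotent normal
subgroup $Q_1$ of finite index. Let $\Gamma_1\subset\Gamma$ be its preimage.

The space $H_1(\Gamma;\Q)$ is the space of $\Gamma$-coinvariants of
$H_1(\Gamma_1;\Q)$, and $b_1(\Gamma_1)\leq b_1(\Gamma)$ by the choice of
$\Gamma$. So $\Gamma$ acts trivially on $H_1(\Gamma_1;\Q)$. It follows that
$Q$ acts trivially on $H_1(Q_1;\Q)$, and hence on each of the spaces
$(\gamma_i(Q_1)/\gamma_{i+1}(Q_1))\otimes\Q$.

The isolators of the subgroups $\gamma_i(Q_1)$ form a finite series from
$Q_1$ to the trivial group, whose factors embed equivariantly in these
spaces. Therefore $Q_1$ lies in some term $Z_m(Q)$ of the upper central
series of $Q$. Baer's theorem \cite{Baer} states that if $Q/Z_m(Q)$ is
finite, then so is $\gamma_{m+1}(Q)$. Thus $Q/\gamma_{m+1}(Q)$ is a
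nilpotent quotient of $\Gamma$ of Hirsch length $\hl(Q)$. By
(\ref{eqnbigger}), this contradicts the choice of $c$.

Hence $K$ is not virtually indicable, and Theorem \ref{thmmain} is proved.
\qed

\section{Proof of Corollaries \ref{cororderable} and \ref{corhereditary}}
\label{seccor}

Let $K$ be given by Theorem \ref{thmmain}. To show that $G$ is virtually
nilpotent it suffices to show that $K$ is finite, since a finitely generated
finite-by-nilpotent group is virtually nilpotent.

\begin{proof}[Proof of Corollary \ref{cororderable}]
The group $G$ has subexponential growth, so it is amenable. By a theorem of
Witte Morris \cite{Morris}, every nontrivial finitely generated subgroup of
an amenable left orderable group maps onto $\Z$. So if $G$ is left
orderable, then $K$ is trivial.

An infinite finitely generated solvable group is virtually indicable. Hence
$K$ has finite image in every solvable quotient of $G$, and trivial image if
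that quotient is torsion-free. So $K$ is trivial in the second case as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corhereditary}]
(1) Theorem \ref{thmmain} applies to $G$. By hypothesis, $K$ also has a
Cayley graph with countable boundary. Since $K$ is not virtually indicable,
it is finite by Lemma \ref{lemindicable}.

(2) Suppose all the boundaries in question are countable. By (1), $G$ has a
torsion-free nilpotent subgroup of finite index. If this subgroup were
nonabelian, it would contain the discrete Heisenberg group, which has a
Cayley graph with uncountable horofunction boundary \cite{BT}. So $G$ is
virtually abelian. The converse is Proposition \ref{propva}.
\end{proof}

\section{Proof of Corollary \ref{corouter}}
\label{secouter}

Suppose that $K$ is infinite. We will choose a generating set of $G$ whose
horofunctions determine those of a finite index subgroup of $K$.

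By Lemma \ref{lemindicable}, some normal subgroup $\Gamma\subset G$ of finite
index has a nonzero homomorphism to $\Z$. Inducing gives an isometric action
of $G$ on a Euclidean space, in which $\Gamma$ acts by translations, not all
of them trivial. The subgroup $K'=K\cap\Gamma$ has finite abelianization, so
it acts trivially.

Let $t_0\in\Gamma$ act by a nontrivial translation. Since $G\to\Out(K)$ has
finite image, $t_0^p=k_0t_1$ for some $p\geq1$, where $k_0\in K$ and $t_1$
centralizes $K$. If $q\geq1$ and $k_0^q\in K'$, then
$t=t_1^q=k_0^{-q}t_0^{pq}$ centralizes $K$ and acts by a translation
$v\neq0$.

Let $S_0$ be a finite symmetric generating set of $G$. By taking $q$ large,
we may assume that each element of $S_0$ moves the origin by less than
$\|v\|$. Let $B$ be a finite symmetric generating set of $K'$ containing
$e$, and put
$$
S=S_0\cup tB\cup(tB)^{-1}.
$$

For $k\in K'$ and $n\geq0$, the element $kt^n$ moves the origin by
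$n\|v\|$. So any word in $S$ representing it has at least $n$ letters. If
the word has exactly $n$ letters, then they all lie in $tB\cup(tB)^{-1}$,
and since their translation vectors add up to $nv$, they all lie in $tB$. As
$(tB)^n=t^nB^n$, we conclude that
\begin{equation}
\label{eqncone}
|kt^n|_S=n\quad\Longleftrightarrow\quad|k|_B\leq n .
\end{equation}
This equivalence also holds for $n<0$, when both sides are false.

For $x\in K'$, let $h_x^B\in X(K',B)$ be the associated function, and put
$\hat x=xt^{|x|_B}$. By (\ref{eqncone}) we have $|\hat x|_S=|x|_B$. Applying
(\ref{eqncone}) to $k^{-1}xt^{|x|_B+m}$ gives
$$
h_{\hat x}(kt^{-m})=m\quad\Longleftrightarrow\quad h^B_x(k)\leq m
\qquad(k\in K',\ m\in\Z).
$$
By compactness, for each $f\in X(K',B)$ there is an $h\in X(G,S)$ such that
$$
f(k)=\min\{m\;:\;h(kt^{-m})=m\}\qquad(k\in K').
$$
Hence $X(K',B)$ is countable. By Lemma \ref{lemindicable}, $K'$ is virtually
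indicable, which contradicts Theorem \ref{thmmain}. So $K$ is finite, and
$G$ is virtually nilpotent.
\qed

\appendix

\section{Virtually abelian groups}

For abelian groups the following is due to Develin \cite{Develin}. We
include a short proof in the generality needed for Corollary
\ref{corhereditary}, and make no claim of novelty for it.

\begin{proposition}
\label{propva}
Every Cayley graph of a finitely generated virtually abelian group has
countable horofunction boundary.
\end{proposition}
\begin{proof}
Choose a normal subgroup $\Z^r\subset G$ of finite index, and use coset
representatives to identify each coset with $\Z^r$. Multiplication and
inversion are affine in these coordinates, once the cosets are specified.

Words in $S$ correspond to paths in a finite graph whose vertices are the
cosets. The coordinates of the element represented by a word, and the length
of the word, are linear functions of the number of times that the path uses
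each edge. By Parikh's theorem \cite{Parikh}, the set of pairs $(g,n)$ such
that $g$ is represented by a word of length $n$ is semilinear on each coset.
Hence the word norm is definable in Presburger arithmetic, and so is the
relation $h_x(y)=n$.

By quantifier elimination, for each choice of the cosets of $x$ and $y$ this
relation is a Boolean combination of finitely many conditions
$$
\alpha(x)+\beta(y,n)\geq0,\qquad \alpha(x)+\beta(y,n)\equiv0\pmod q,
$$
where $\alpha$ and $\beta$ are affine functions with integer coefficients.

Suppose $h_{x_i}\to h$. After passing to a subsequence, the coset of $x_i$
and all the relevant residues of $\alpha(x_i)$ are constant, and each of the
finitely many sequences $\alpha(x_i)$ converges in $\Z\cup\{\pm\infty\}$.
These data determine $h$, and they range over a countable set.
\end{proof}

\begin{thebibliography}{BRGY}

\bibitem[Bae]{Baer}
R.~Baer, {\em Endlichkeitskriterien f\"ur Kommutatorgruppen}, Math. Ann.
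{\bf 124} (1952), 161--177.

\bibitem[BTY]{BTY}
L.~Bartholdi, M.~Tointon and A.~Yadin, {\em A reduction of the (slightly
weakened) gap conjecture}, arXiv:2612.27599.

\bibitem[BRGY]{BRY}
C.~Bodart, L.~Ron-George and A.~Yadin, {\em Groups with a finite Busemann
boundary are virtually cyclic}, preprint.

\bibitem[BT]{BT}
C.~Bodart and K.~Tashiro, {\em Horofunctions on the Heisenberg and Cartan
groups}, preprint, 2024.

\bibitem[Dev]{Develin}
M.~Develin, {\em Cayley compactifications of abelian groups}, Ann. Comb.
{\bf 6} (2002), 295--312.

\bibitem[GM]{GM}
R.~I. Grigorchuk and A.~Mach\`i, {\em On a group of intermediate growth that
acts on a line by homeomorphisms}, Math. Notes {\bf 53} (1993), 146--157.

\bibitem[Gro]{Gromov}
M.~Gromov, {\em Groups of polynomial growth and expanding maps}, Publ. Math.
IH\'ES {\bf 53} (1981), 53--73.

\bibitem[Kar]{Karlsson}
A.~Karlsson, {\em Ergodic theorems for noncommuting random products},
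lecture notes, 2008.

\bibitem[Mil]{Milnor}
J.~Milnor, {\em Growth of finitely generated solvable groups},
J. Differential Geom. {\bf 2} (1968), 447--449.

\bibitem[Mor]{Morris}
D.~Witte Morris, {\em Amenable groups that act on the line}, Algebr. Geom.
Topol. {\bf 6} (2006), 2509--2518.

\bibitem[Par]{Parikh}
R.~J. Parikh, {\em On context-free languages}, J. Assoc. Comput. Mach.
{\bf 13} (1966), 570--581.

\bibitem[Pat]{Patterson}
S.~J. Patterson, {\em The limit set of a Fuchsian group}, Acta Math.
{\bf 136} (1976), 241--273.

\bibitem[Ros]{Rosset}
S.~Rosset, {\em A property of groups of non-exponential growth}, Proc. Amer.
Math. Soc. {\bf 54} (1976), 24--26.

\bibitem[TY]{TY}
M.~Tointon and A.~Yadin, {\em Horofunctions on graphs of linear growth},
C. R. Math. Acad. Sci. Paris {\bf 354} (2016), 1151--1154.

\bibitem[Wol]{Wolf}
J.~A. Wolf, {\em Growth of finitely generated solvable groups and curvature
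of Riemannian manifolds}, J. Differential Geom. {\bf 2} (1968), 421--446.

\end{thebibliography}

\end{document}
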